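\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\I}{{\rm I}}
\newcommand{\II}{{\rm I\!I}}
\newcommand{\qf}[1]{\langle#1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{The Conway-Sloane calculus by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that oddity fusion and sign
walking classify lattices over the $2$-adic integers. This calculus is
due to Conway and Sloane, and was corrected and proved by Allcock, Gal
and Mark. We replace their tables of isometries, cancellation lemmas
and case analysis by a Gauss sum formula and a counting argument.
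\end{abstract}
\maketitle

\section{Introduction}
\label{sec-intro}

\noindent
The aim of this note is to justify the standard way of computing with
lattices over~$\Z_2$, using as little machinery as possible. Conway and
Sloane \cite[Ch.~15]{SPLAG} attach a \emph{$2$-adic symbol} to each
Jordan decomposition of a lattice, and modify symbols by moves called
\emph{sign walks}. The main theorem of Allcock, Gal and Mark
\cite[Thm.~6.2]{AGM} says that two lattices are isometric exactly when
sign walks lead from the symbol of one to the symbol of the other. It
is Theorem~\ref{thm-main} below. We prove it in full, together with the
classification of unimodular lattices, oddity fusion, and the canonical
form.

The proof in \cite{AGM} passes through a second calculus, of ``fine
symbols''. Its moves are justified by a list of explicit isometries in
dimensions up to four. To show that the moves suffice, the authors
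prove two cancellation lemmas and analyze case by case which lattices
have a given summand. They also quote the invariance of the
$2$-signature. We need none of these results, and no theory of
quadratic spaces over~$\Q_2$. We assume only Hensel's lemma, elementary
divisors, and Fourier inversion on~$\Z/8$. The argument has three
parts.

\smallskip
\emph{Gauss means:}
Let $G_L(t)$ be the average of $\exp(2\pi i\,t\,x\cdot x)$ over the
vectors $x$ of a lattice~$L$. This function is visibly an isometry
invariant. It turns direct sums into products, so it is easy to compute
from a Jordan decomposition.

\smallskip
\emph{Counting:}
Together with the dimensions of the Jordan constituents, $G_L$
determines~$L$. Indeed, two lattices with the same data have the same
distribution of norms, and a count then finds a common summand.
Dividing by the Gauss mean of that summand shows that the complements
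again have the same data. This division does the work usually done by a
cancellation theorem.

\smallskip
\emph{Phases:}
The nonzero values of $G_L$ have arguments that are multiples
of~$\pi/4$. Differences of these arguments give elements of $\Z/8$ that
we call phases. Each has the form
\[
(\text{oddity of a compartment})+4\cdot(\text{a count of minus signs}).
\]
Moving a minus sign one place changes the count by one, so the oddity
must change by~$4$ to compensate. That is the rule for sign walking.

\medskip
Section~\ref{sec-context} records the sources of these ideas, and
section~\ref{sec-prelim} fixes notation. We compute Gauss means in
section~\ref{sec-means} and derive the calculus in
section~\ref{sec-symbols}. The counting argument occupies
section~\ref{sec-counting}.

\section{The wider context}
\label{sec-context}

\noindent
Nothing cited in this section is used in the proofs.

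Classifications of $2$-adic lattices in other terms were given by Jones
\cite{Jones}, Pall \cite{Pall}, and Miranda and Morrison \cite{MM}.
O'Meara \cite[\S93]{OMbook} and Beli \cite{Beli} treat all dyadic local
fields. Xu \cite{Xu} proved the version of the Conway-Sloane
classification that is stated through numerical invariants.

Classifying forms by Gauss sums is an old idea, and we claim no novelty
for the statement of Theorem~\ref{thm-means}. The idea goes back to
Minkowski \cite{Minkowski}, whose approach is advocated by Casselman
\cite{Casselman}, and O'Meara \cite{OM57} applied it over local fields.
The analogous theorem for linking pairings on finite $2$-groups is due
to Burger and to Kawauchi and Kojima \cite[Thm.~4.1]{KK}. Differences
like our phases appear in Deloup's description \cite{Deloup} of the
values that their invariants can take. The name ``Gauss mean'', and the
use of these means to read off $p$-adic symbols, come from Conway
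\cite{Conway}. The evaluation in Lemma~\ref{lem-means} is classical;
compare \cite[\S3]{BJ}.

Splitting off a common summand while watching the parity of its
complement is also the plan of \cite[\S7]{AGM}, which draws on Cassels
\cite{Cassels}. The substitution $e\mapsto e+z$ in
section~\ref{sec-counting} appears in the proof of
\cite[Lemma~4.2]{AGM}. Our ``steps'' are sign walks as Conway and
Sloane first described them. That some of them fail in compartments of
dimension~$2$ was noticed by Allcock \cite{Allcock}.

What this note offers is the counting proof of Theorem~\ref{thm-means},
which needs no normal forms, and the direct passage from that theorem
to the calculus.

\section{Preliminaries}
\label{sec-prelim}

\noindent
By Hensel's lemma, a unit of $\Z_2$ is a square just when it is $1$
mod~$8$. For a unit $u$, put $\chi(u)=+1$ if $u\equiv\pm1$ and
$\chi(u)=-1$ if $u\equiv\pm3$ mod~$8$. Then $\chi$ is multiplicative,
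$\chi(-u)=\chi(u)$ and $\chi(u+4)=-\chi(u)$.

A \emph{lattice} is a free $\Z_2$-module of finite rank with a
nondegenerate symmetric bilinear form $x\cdot y$ taking values
in~$\Q_2$. Direct sums are orthogonal, and $\qf{u_1,\dots,u_n}$ is the
lattice with that diagonal Gram matrix. The \emph{norm} of $x$ is
$x^2=x\cdot x$. A lattice $L$ is \emph{integral} if its inner products
lie in~$\Z_2$. In that case $x\mapsto x^2$ mod~$2$ is a homomorphism,
and $L$ is \emph{even} or \emph{odd} according to whether it vanishes
or not. An integral lattice of odd determinant is \emph{unimodular}. A
unimodular sublattice of an integral lattice is a direct summand, by
orthogonal projection.

Write $L(q)$ for $L$ with its form multiplied by~$q$. A \emph{Jordan
decomposition} is an expression
\begin{equation}
\label{eq-Jordan}
L=\bigoplus_{i\in\Z}U_i(2^i)
\end{equation}
with each $U_i$ unimodular and almost all of them zero. To find one for
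$L\neq0$, rescale so that $L$ is integral and some inner product is
odd. If $L$ is odd, take a vector of odd norm. Otherwise take two
vectors with odd inner product. Either way their span is unimodular, so
we can split it off and repeat.

The number $n_i=\dim U_i$ is the multiplicity of $2^i$ as an elementary
divisor of a Gram matrix. So it depends only on $L$, and it is additive
under direct sums. An integral lattice has the same parity as
its~$U_0$.

Let $B_+$ and $B_-$ be the even unimodular lattices with Gram matrices
$\bigl(\begin{smallmatrix}2&1\\1&0\end{smallmatrix}\bigr)$ and
$\bigl(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\bigr)$.

\begin{lemma}[Even planes]
\label{lem-planes}
Let $e,f$ have even norms and odd inner product. Their span is
isometric to $B_-$ if $e^2\equiv f^2\equiv2$ mod~$4$, and to $B_+$
otherwise.
\end{lemma}

\begin{proof}
The determinant is congruent mod~$8$ to $d=3$ in the first case and to
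$d=-1$ in the second. One of $e,f,e+f$ has norm $2$ mod~$4$, and after
a change of basis it is~$e$. The polynomial $\frac12(e+sf)^2-1$ has
$s=0$ as a simple root mod~$2$, so by Hensel's lemma we may take
$e^2=2$. Multiply $f$ by a unit to make the determinant equal to $d$,
and then add a multiple of $e$ to $f$ to make $e\cdot f=1$. Now
$f^2=(d+1)/2$.
\end{proof}

A vector $x$ in an integral lattice $L$ is \emph{characteristic} if
$x\cdot y\equiv y^2$ mod~$2$ for all $y\in L$. This depends only on the
class of $x$ in $L/2L$.

\begin{lemma}[Odd vectors]
\label{lem-odd}
Let $L$ be an odd lattice. Half of the classes in $L/2L$ have odd norm,
and the proportion that are characteristic is at most~$2^{-n_0}$. If
$x$ has odd norm and is not characteristic, then $x^\perp$ is odd.
\end{lemma}

\begin{proof}
The first claim holds because the norm mod~$2$ is a nonzero
homomorphism. The $U_0$-component of a characteristic vector has
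prescribed inner products mod~$2$ with $U_0$, so it is determined
mod~$2U_0$. This gives the second. For the third, suppose $x^2$ is odd
and $x^\perp$ is even. Any $y\in L$ is $cx+z$ with $c\in\Z_2$ and
$z\in x^\perp$, so $y^2\equiv c\equiv x\cdot y$ mod~$2$ and $x$ is
characteristic.
\end{proof}

By Lemma~\ref{lem-planes} and induction, an even unimodular lattice is
a sum of copies of $B_+$ and~$B_-$. By Lemma~\ref{lem-odd}, an odd
unimodular lattice of dimension at least~$2$ has a vector of odd norm
with odd complement. So by induction every odd unimodular lattice is
some $\qf{u_1,\dots,u_n}$.

The \emph{sign} of a unimodular lattice $U$ is $\chi(\det U)$; thus
$B_\pm$ has sign~$\pm$. If $U$ is even, it has \emph{type}~$\II$ and
\emph{oddity}~$0$. This includes the zero lattice, whose sign is~$+$.
If $U=\qf{u_1,\dots,u_n}$ is odd, it has type~$\I$ and oddity
$u_1+\dots+u_n\in\Z/8$. The next lemma holds for any choice of
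diagonalization, and shows that the choice does not matter.

\section{Gauss means}
\label{sec-means}

\noindent
In this section we introduce the invariant on which the proof rests.
Let $\psi$ be the character $r\mapsto\exp(2\pi ir)$ of
$\Q_2/\Z_2=\Z[\frac12]/\Z$, and put $\zeta=\psi(1/8)$. For $t\in\Q_2$,
the \emph{Gauss mean} $G_L(t)$ is the average of $\psi(tx^2)$ over
$x\in L/2^NL$, for any sufficiently large~$N$. Clearly
\[
G_{L\oplus M}(t)=G_L(t)\,G_M(t)
\quad\text{and}\quad
G_{L(q)}(t)=G_L(qt).
\]
If $L$ is integral then $G_L(t)=1$ for $t\in\Z_2$, and for each
unit~$a$,
\begin{equation}
\label{eq-parity}
G_L(a/2)=
\begin{cases}
1&\text{if $L$ is even,}\\
0&\text{if $L$ is odd.}
\end{cases}
\end{equation}
The next lemma gives the remaining values for unimodular lattices. None
of them is zero.

\begin{lemma}[Unimodular Gauss means]
\label{lem-means}
Let $U$ be unimodular of dimension~$n$, sign~$\e$ and oddity~$o$. Let
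$a$ be a unit and put $c_a=\chi(a)/\sqrt2$. Then for all $k\geq1$,
\[
G_U(a/2^{k+1})=\zeta^{ao}\,(\e\,c_a^{\,n})^k.
\]
In particular $G_U(1/8)=2^{-n}\zeta^o$, so $o$ is an invariant of~$U$.
\end{lemma}

\begin{proof}
Put $t=a/2^{k+1}$. Suppose first that $k\geq3$, or that $k=2$ and $U$
is even. Given a nonzero coset of $2U$, choose $y\in U$ having odd
inner product with its elements~$x$. Translation by $2^{k-1}y$
preserves the coset and changes $tx^2$ by
\[
\tfrac12a\,x\cdot y+2^{k-3}a\,y^2\equiv\tfrac12\pmod{\Z_2}.
\]
So it negates $\psi(tx^2)$, and the coset contributes nothing to the
mean. Only $2U$ is left, whence $G_U(t)=2^{-n}G_U(4t)$.

The claimed formula satisfies the same recursion from $k-2$ to~$k$, and
both of its sides are multiplicative under direct sums. So it is enough
to check $\qf{u}$ for $k=1,2$ and $B_\pm$ for $k=0,1$. With $b=au$, the
two means for $\qf{u}$ are
\[
\tfrac12(1+\zeta^{2b})=\zeta^b\chi(b)/\sqrt2
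\quad\text{and}\quad
\tfrac14(1+2\zeta^b+\zeta^{4b})=\zeta^b/2.
\]
The four classes mod~$2$ have norms $0,0,0,2$ mod~$4$ in $B_+$, and
$0,2,2,2$ in~$B_-$. So the two means for $B_\pm$ are $1$
and~$\pm\frac12$. All of these agree with the formula.
\end{proof}

\begin{theorem}[Classification by Gauss means]
\label{thm-means}
Lattices $L$ and $L'$ are isometric if and only if they have the same
dimensions $n_i$ and $G_L=G_{L'}$.
\end{theorem}

The proof uses only the three lemmas above. We give it in
section~\ref{sec-counting}, after seeing how the calculus follows.

\section{Symbols and phases}
\label{sec-symbols}

\noindent
In this section we translate Theorem~\ref{thm-means} into the language
of Conway and Sloane. Given a Jordan decomposition \eqref{eq-Jordan},
write $\e_i$ and $o_i$ for the sign and oddity of~$U_i$. We give the
index $i$ the type of $U_i$, and call it \emph{trivial} if $n_i=0$. A
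\emph{compartment} is a maximal nonempty run $C$ of consecutive indices
of type~$\I$. Its dimension is $\sum_{i\in C}n_i$ and its oddity is
$o(C)=\sum_{i\in C}o_i$.

The \emph{$2$-adic symbol} of the decomposition consists of the
dimension, type and sign at each index, and the oddity of each
compartment. The individual $o_i$ are not recorded. It is useful to
allow formal symbols, in which finitely many signs and compartment
oddities have been changed arbitrarily. A symbol is \emph{legal} if it
comes from a Jordan decomposition.

Let $m_i\in\Z/2$ be the number of minus signs at indices${}\leq i$.
Knowing all the $m_i$ is the same as knowing all the signs. A
\emph{segment} is an interval $[j,k]$ of indices, with $j<k$, whose
type~$\II$ members are exactly $j$ and~$k$. Its interior $C$ is a
compartment or is empty. Each compartment, and each pair $\{i,i+1\}$,
lies in exactly one segment. The \emph{phase} of the segment is
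\begin{equation}
\label{eq-phase}
o(C)+4(m_j+\dots+m_{k-1})\in\Z/8,
\end{equation}
where $o(\emptyset)=0$. It depends only on the symbol.

\begin{theorem}[Phases]
\label{thm-phases}
Two lattices with Jordan decompositions are isometric if and only if
their symbols have the same dimensions, types and phases.
\end{theorem}

\begin{proof}
Any $t\neq0$ is $a/2^{k+1}$ with $a$ a unit and $k\in\Z$, and then
$G_L(t)=\prod_iG_{U_i}(a/2^{k-i+1})$. The factors with $i>k$ are~$1$.
The factor with $i=k$ is $0$ or $1$ according to whether $k$ has type
$\I$ or~$\II$. In the latter case Lemma~\ref{lem-means} gives
\[
G_L(t)=c_a^{\,\sum_{i<k}(k-i)n_i}\;\zeta^{a\phi_k},
\qquad\text{where}\quad
\phi_k=\sum_{i<k}(o_i+4m_i).
\]
Here we used $\prod_{i<k}\e_i^{k-i}=\prod_{i<k}(-1)^{m_i}$ and
$\zeta^{4a}=-1$. So once the $n_i$ are given, knowing $G_L$ is
equivalent to knowing which $k$ have type~$\II$, and $\phi_k\in\Z/8$
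for those~$k$. Now $\phi_k=0$ for $k\ll0$, and the phase of a segment
$[j,k]$ is $\phi_k-\phi_j$. So knowing these $\phi_k$ is equivalent to
knowing the phases. Apply Theorem~\ref{thm-means}.
\end{proof}

In particular, lattices with the same $2$-adic symbol are isometric.
This statement contains both the classification of unimodular lattices
and oddity fusion \cite[Thm.~5.1 and Lemma~5.2]{AGM}.

Following \cite[Lemma~6.1]{AGM}, we allow a \emph{sign walk} between
nontrivial indices $i<j$ in three situations:
\begin{enumerate}
\item\label{walk-mixed}
$j=i+1$, and exactly one of $i,j$ has type~$\I$;
\item\label{walk-inside}
$j=i+1$, and both lie in a compartment whose dimension exceeds~$2$ or
whose oddity is~$\pm2$;
\item\label{walk-jump}
$j=i+2$, both have type~$\I$, and $i+1$ is trivial.
\end{enumerate}
The walk negates $\e_i$ and $\e_j$, and adds $4$ to the oddity of each
compartment that meets $\{i,j\}$.

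\begin{lemma}[Legality]
\label{lem-legal}
A sign walk takes a legal symbol to a legal symbol.
\end{lemma}

\begin{proof}
We need only some lattice with the new symbol, not an isometry. Write
each constituent in diagonal form or as a sum of copies of $B_\pm$. In
each of $U_i$ and $U_j$, either multiply one diagonal entry by~$5$ or
replace one $B_\pm$ by~$B_\mp$. This negates both signs, and adds $4$
to the oddity of each of the two that has type~$\I$. Cases
\eqref{walk-mixed} and \eqref{walk-jump} are done.

In case \eqref{walk-inside} the two $4$'s cancel. Among the diagonal
entries of the $U_l$, for $l$ in the compartment, there are two with
$u\equiv v$ mod~$4$. This is clear if there are at least three entries,
and otherwise it follows from $u+v\equiv\pm2$ mod~$8$. Negating $u$ and
$v$ keeps all signs and changes the compartment's oddity by
$-2(u+v)\equiv4$.
\end{proof}

\begin{theorem}[Sign walking]
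\label{thm-main}
Let $S$ and $S'$ be the $2$-adic symbols of Jordan decompositions of
lattices $L$ and~$L'$. Then $L\cong L'$ if and only if some sequence of
sign walks, possibly empty, takes $S$ to~$S'$.
\end{theorem}

\begin{proof}
If $i$ and $i+1$ are not both of type~$\II$, then exactly one
compartment meets $\{i,i+1\}$, namely the interior of the segment
containing this pair. Define the \emph{step} at $i$ to be the formal
operation that negates $\e_i$ and $\e_{i+1}$ and adds $4$ to the oddity
of that compartment. It changes $m_i$ and no other~$m_l$, so by
\eqref{eq-phase} it preserves all phases. A walk of kind
\eqref{walk-mixed} or \eqref{walk-inside} is the step at~$i$, and a
walk of kind \eqref{walk-jump} consists of the steps at $i$ and $i+1$.
So ``if'' follows from Lemma~\ref{lem-legal} and
Theorem~\ref{thm-phases}.

Conversely, suppose $L\cong L'$. Then $S$ and $S'$ have the same
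dimensions, types and phases. Using primes for the data of $S'$, put
\[
W=\{i:m_i\neq m_i'\}.
\]
If $i$ and $i+1$ both have type~$\II$, then $[i,i+1]$ is a segment with
phase $4m_i=4m_i'$, so $i\notin W$. Hence $W$ is finite, and the step
at each of its elements is defined. Applying all these steps to $S$
gives a symbol with the same signs and phases as~$S'$. By
\eqref{eq-phase} it has the same compartment oddities too, so it
is~$S'$.

It remains to group the steps into sign walks. Their order is
irrelevant, because conditions \eqref{walk-mixed}--\eqref{walk-jump}
involve only dimensions, types and compartment oddities mod~$4$, which
no step changes.

If $l$ is trivial then $\e_l=\e_l'=+$, so $W$ contains both or neither
of $l-1$ and~$l$. If it contains both, then $l-1$ and $l+1$ have
type~$\I$, and the two steps form a walk of kind~\eqref{walk-jump}.
These pairs are disjoint, since no step involves two trivial indices.

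Each remaining $i\in W$ has $i$ and $i+1$ nontrivial and not both of
type~$\II$. So its step is a walk of kind \eqref{walk-mixed}
or~\eqref{walk-inside}, unless $C=\{i,i+1\}$ is a compartment with
$U_i=\qf{u}$, $U_{i+1}=\qf{v}$ and $u+v\equiv0$ mod~$4$. In that case
$v\equiv-u$ mod~$8$ if $\e_i=\e_{i+1}$, and $v\equiv4-u$ otherwise.
That is, $o(C)=4(m_{i-1}+m_{i+1})$. So the phase of $[i-1,i+2]$ is
\[
o(C)+4(m_{i-1}+m_i+m_{i+1})=4m_i.
\]
The same computation applies to $S'$, since a compartment's oddity is
congruent mod~$4$ to the phase of its segment. Thus $m_i=m_i'$,
contrary to $i\in W$.
\end{proof}

As in \cite{AGM}, group the nontrivial indices into \emph{signways},
the classes of the equivalence relation generated by the pairs that
admit a sign walk. Walking does not change the signways. A symbol is in
\emph{canonical form} if its minus signs occur only at the least
indices of signways.

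\begin{corollary}[Canonical form]
Every lattice has exactly one $2$-adic symbol in canonical form.
\end{corollary}

\begin{proof}
Consecutive members of a signway admit a walk, so minus signs can be
cleared from right to left. Walks preserve the product of the signs on
each signway. So by Theorem~\ref{thm-main}, two canonical symbols for
one lattice have the same signs. They also have the same phases, so
they are equal.
\end{proof}

\begin{example}
In the usual notation, index $i$ is displayed as $q^{\e_in_i}$ with
$q=2^i$, and each compartment is bracketed and subscripted by its
oddity. The running example of \cite{AGM} and its canonical form are
\begin{gather*}
1^{+2}_{\II}\,[2^{-2}4^{+3}]_3\,[16^{+1}]_1\,32^{+2}_{\II}\,
64^{-2}_{\II}\,[128^{+1}256^{+1}]_0\,512^{-4}_{\II},\\
1^{-2}_{\II}\,[2^{+2}4^{+3}]_7\,[16^{+1}]_1\,32^{+2}_{\II}\,
64^{-2}_{\II}\,[128^{+1}256^{-1}]_4\,512^{+4}_{\II}.
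\end{gather*}
The strings $m_0\dots m_9$ are $0111110001$ and $1111110011$. In both
symbols the segments $[0,3]$, $[3,5]$, $[5,6]$, $[6,9]$ have phases
$3,1,4,0$. All earlier segments have phase~$0$ and all later ones have
phase~$4$. So the lattices are isometric. Here $W=\{0,8\}$, which tells
us to walk between scales $1$ and~$2$, and between scales $256$
and~$512$.
\end{example}

\section{Lattices with equal Gauss means}
\label{sec-counting}

\noindent
We now supply the postponed proof.

\begin{proof}[Proof of Theorem~\ref{thm-means}]
Isometric lattices plainly have the same $n_i$ and the same Gauss
means. For the converse we use induction on the dimension, the case of
dimension~$0$ being trivial. Rescale both lattices so that they are
integral with $n_0>0$. By \eqref{eq-parity} they have the same parity.
It suffices to find decompositions
\[
L=U\oplus M\quad\text{and}\quad L'=U'\oplus M'
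\]
in which $U\cong U'$ is nonzero and unimodular, and $M$ and $M'$ have
the same parity. For then $G_UG_M=G_UG_{M'}$. If $t$ is not half a
unit, then $G_U(t)\neq0$ by section~\ref{sec-means}, so
$G_M(t)=G_{M'}(t)$. If $t$ is half a unit, the same equality holds by
\eqref{eq-parity}. Also $M$ and $M'$ have the same $n_i$, by
additivity. So $M\cong M'$ by induction, and $L\cong L'$.

\smallskip
\emph{The odd case.}
By Fourier inversion on $\Z/8$, the values $G_L(j/8)$ determine the
proportion of elements of $L/8L$ having each norm mod~$8$. Since
$\dim L=\dim L'$, there is therefore a bijection of sets $x\mapsto x'$
from $L/8L$ to $L'/8L'$ that preserves norms mod~$8$. Choose $x$ of odd
norm. If $n_0\geq3$, choose it so that neither $x$ nor $x'$ is
characteristic. Lemma~\ref{lem-odd} allows this, because
\[
\tfrac12>\tfrac18+\tfrac18.
\]
Lift $x$ and $x'$ to lattice vectors, and let $U$ and $U'$ be their
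spans. Their norms are units congruent mod~$8$, so $U\cong U'$. If
$n_0\geq3$, both complements are odd by Lemma~\ref{lem-odd}. If
$n_0=2$, each complement has a unimodular constituent of dimension~$1$,
so both are odd. If $n_0=1$, these constituents are zero, so both
complements are even.

\smallskip
\emph{The even case.}
Now the complements are automatically even, so we need only $U$
and~$U'$. By Lemma~\ref{lem-planes}, each lattice contains $B_+$
or~$B_-$. We are done if both contain $B_+$ or if neither does.
Otherwise we may suppose that $L'=B_+\oplus M'$, while $L=B_-\oplus M$
contains no~$B_+$.

Let $e,f$ be the standard basis of~$B_-$. If some $z\in M$ had norm $2$
mod~$4$, then $e+z$ and $f$ would span a copy of $B_+$, by
Lemma~\ref{lem-planes}. So all norms in $M$ are divisible by~$4$, and
$G_M(1/4)=1$. Since $G_{B_\pm}(1/4)=\pm\frac12$, the equality
$G_L(1/4)=G_{L'}(1/4)$ forces $G_{M'}(1/4)=-1$. This is impossible:
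$G_{M'}(1/4)$ is an average of finitely many terms $\pm1$, and the term
from the zero vector is~$+1$.
\end{proof}

\end{document}
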